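\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{property}{Property}
\newtheorem{example}{Example}

\newcommand{\PD}[1]{\succeq_{#1}^{PD}}
\newcommand{\best}{\operatorname{top}}

\begin{document}

\title{A Short Proof of the Characterization of Draft Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a draft, agents choose indivisible objects one at a time, cycling through a fixed priority order. Coreno and Balbuzanov (2026) characterize draft rules by \emph{respect for priority (RP)}, \emph{envy-freeness up to one object (EF1)}, \emph{non-wastefulness (NW)}, and \emph{resource monotonicity (RM)}. This paper proves both directions of their theorem by a single induction on the number of objects. The idea is that the axioms survive the first pick: once the first agent has taken her favorite object and moved to the back of the queue, the same requirements hold again, with RP and EF1 exchanging roles. The proof covers the strong form of the theorem, in which these two axioms restrict only bundle sizes. A variant gives a short proof of the characterization with unacceptable objects.
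\end{abstract}

\section{Introduction}

A draft divides indivisible objects by means of a queue. The agent at the front takes her favorite remaining object and goes to the back, and this is repeated until nothing is left. Sports leagues assign new players in this way \citep{BS79}, and business schools have used related procedures to assign courses \citep{BC12}.

\citet[Theorem~1]{CB26} show that four properties single out the draft among all allocation rules. No agent envies an agent of lower priority (RP). Any envy disappears when one object is removed from the envied bundle (EF1). Every object is assigned (NW). Nobody loses when more objects become available (RM).

Their proof follows the whole sequence of picks. One induction shows that the draft satisfies RM, and a round-by-round comparison gives EF1. For uniqueness, a second induction rebuilds the set of objects in the order in which they are picked. Each of its steps calls a lemma, proved by a third induction, to show that the earlier objects keep their owners. A case analysis of bundle sizes then places the new object.

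The proof given here looks only at the first pick. Let $a$ be the favorite available object of the first agent. She must receive $a$ when it is the only object, and so, by RM, whenever it is present. Deleting $a$ from her bundle therefore turns the rule into a rule for the other objects, which is still non-wasteful and resource monotonic. RP and EF1 imply that the sizes of the bundles, listed in order of priority, satisfy
\[
c_1\ge c_2\ge\dots\ge c_n\ge c_1-1.
\]
It follows that
\[
c_2\ge\dots\ge c_n\ge c_1-1\ge c_2-1,
\]
which is the same condition for the new rule, with the first agent now last. Induction finishes the argument. There is no need to list the picks, to compute the bundle sizes, or to show separately that earlier objects keep their owners. The same inductive step shows that the draft has the four properties.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:model} sets out the model, and Section~\ref{sec:results} states the theorem and the proposition behind it. Section~\ref{sec:unacc} treats unacceptable objects, and Section~\ref{sec:conc} concludes. The proofs, which rely on no outside result, are in Appendix~\ref{sec:app}.

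\subsection{Related Literature}\label{sec:lit}

Both theorems below, including their strong forms, are due to \citet{CB26}; the contribution of this paper lies in the proofs. The observation that RM makes the first agent keep her favorite object is the base case of their Lemma~1. What is added here is the passage to a residual rule, which makes that base case suffice. Reducing a problem by removing what has already been assigned is familiar from work on consistency \citep[e.g.,][]{E00}. As I recall, an early version of Coreno and Balbuzanov's paper imposes an axiom of this kind, top-object consistency, in a variable-population model. No consistency axiom is assumed here.

That drafts have the four properties is well known. \citet{CKM19} explain EF1 by regarding the draft as starting at the envious agent's first turn. \citet{CSS21} prove RM for picking sequences by comparing the remaining objects in two runs, as do \citet{CB26}. \citet{KMSS26} prove RM for a refinement of round-robin by deleting one turn and inducting on the number of objects. Parts (a) and (b) of Proposition~\ref{prop:main} are one-step versions of these arguments.

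Two recent papers characterize wider classes of rules. \citet{CY26} obtain all picking sequences on a fixed set of objects from non-wastefulness, neutrality, and a form of Maskin monotonicity. \citet{A27} characterizes recursively balanced sequential allocation. I have not been able to consult the latter article and cannot exclude an overlap in technique. The comparisons made here are with the proofs of \citet{CB26}, the only proofs of the two theorems known to me.

As for the axioms, RP extends the weak fairness of \citet{S94}, EF1 goes back to \citet{LMMS04} and \citet{B11}, and an early study of RM is \citet{CT88}.

\section{Model and definitions}\label{sec:model}

\subsection{Model}

There are $n\ge2$ agents, forming a set $N$, and a countably infinite set $\mathbb{O}$ of potential objects. Each agent $i$ has a linear order $\succeq_i$ on $\mathbb{O}$, and $\best_i(X)$ is her favorite object in a nonempty finite set $X$. We abbreviate $X\cup\{a\}$ to $X+a$ and $X\setminus\{a\}$ to $X-a$.

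A \emph{problem} consists of a profile $\succeq=(\succeq_i)_{i\in N}$ and a finite set $X\subseteq\mathbb{O}$. An \emph{allocation} of $X$ is a list $A=(A_i)_{i\in N}$ of disjoint subsets of $X$, called \emph{bundles}. An \emph{allocation rule} $\varphi$ selects an allocation $\varphi(\succeq,X)$ of $X$ at each problem.\footnote{\citet{CB26} require $X\ne\emptyset$. Admitting $X=\emptyset$ changes nothing: all bundles are then empty, and every requirement below that involves this problem holds trivially.}

Bundles are compared by \emph{pairwise dominance} \citep{BS79}. We write $S\PD{i}T$ if some injection $\mu:T\to S$ satisfies $\mu(x)\succeq_i x$ for all $x\in T$, and we call such a $\mu$ a \emph{witness}.

\subsection{Properties of Allocation Rules}

A \emph{priority} $\pi=(\pi_1,\dots,\pi_n)$ lists the agents from first to last, and $i\mathrel{\pi}j$ means that $i$ precedes $j$. The first three properties concern a single allocation $A$ of $X$. A rule has such a property if its allocation has it at every problem.

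\begin{property}
\emph{Respect for the priority $\pi$ (RP-$\pi$):} $A_i\PD{i}A_j$ whenever $i\mathrel{\pi}j$.
\end{property}

\begin{property}
\emph{Envy-freeness up to one object (EF1):} for all $i,j\in N$, there is $S\subseteq A_j$ with $|S|\le1$ and $A_i\PD{i}A_j\setminus S$.
\end{property}

\begin{property}
\emph{Non-wastefulness (NW):} $\bigcup_{i\in N}A_i=X$.
\end{property}

The fourth property links different sets of objects at the same profile.

\begin{property}
\emph{Resource monotonicity (RM):} $\varphi_i(\succeq,X)\PD{i}\varphi_i(\succeq,Y)$ for all $i\in N$ whenever $Y\subseteq X$.
\end{property}

\subsection{Draft Rules}

Under the \emph{draft rule} $\varphi^\pi$, the agents take turns in the order $\pi_1,\dots,\pi_n,\pi_1,\dots,\pi_n,\dots$, each picking her favorite remaining object, until $X$ is exhausted. Dropping the first turn leaves the order of turns for the \emph{rotated priority} $\pi'=(\pi_2,\dots,\pi_n,\pi_1)$. Hence, for $X\neq\emptyset$ and $a=\best_{\pi_1}(X)$,
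\begin{equation}\label{eq:rec}
\varphi^\pi_i(\succeq,X)=
\begin{cases}
\varphi^{\pi'}_i(\succeq,X-a)+a & \text{if } i=\pi_1,\\
\varphi^{\pi'}_i(\succeq,X-a) & \text{otherwise.}
\end{cases}
\end{equation}
The proof of Theorem~\ref{thm:main} uses nothing else about the draft.

\section{Main results}\label{sec:results}

\begin{thm}[\citealp{CB26}]\label{thm:main}
For every priority $\pi$, the draft rule $\varphi^\pi$ satisfies RP-$\pi$, EF1, NW, and RM, and no other allocation rule does.
\end{thm}

Coreno and Balbuzanov establish uniqueness under weaker hypotheses, and so do we. A bundle cannot dominate a larger one, so RP-$\pi$ and EF1 imply, respectively, the next two properties.

\begin{property}
\emph{Weak respect for $\pi$ (wRP-$\pi$):} $|A_i|\ge|A_j|$ whenever $i\mathrel{\pi}j$.
\end{property}

\begin{property}
\emph{Weak EF1 (wEF1):} $|A_i|\ge|A_j|-1$ for all $i,j\in N$.
\end{property}

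Together, these two say that
\begin{equation}\label{eq:chain}
|A_{\pi_1}|\ge|A_{\pi_2}|\ge\dots\ge|A_{\pi_n}|\ge|A_{\pi_1}|-1.
\end{equation}

None of the properties compares different profiles, so for the rest of this section we fix $\succeq$ and omit it from the notation. A \emph{rule on $X$} is a map $\psi$ that selects an allocation $\psi(Y)$ of each $Y\subseteq X$. For such a map, the properties are required only on subsets of $X$.

\begin{prop}\label{prop:main}
The following hold for every finite $X\subseteq\mathbb{O}$ and every priority $\pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The allocation $\varphi^\pi(X)$ satisfies NW, RP-$\pi$, and EF1.
\item If $Y\subseteq X$, then $\varphi^\pi_i(X)\PD{i}\varphi^\pi_i(Y)$ for all $i\in N$.
\item If a rule $\psi$ on $X$ satisfies NW, RM, and \eqref{eq:chain}, then $\psi(X)=\varphi^\pi(X)$.
\end{enumerate}
\end{prop}

Parts (a) and (b) give one direction of Theorem~\ref{thm:main}. Part (c) gives the other, with wRP-$\pi$ and wEF1 in place of RP-$\pi$ and EF1. An example shows how the induction unfolds.

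\begin{example}
Let $\pi=(1,2,3)$ and $X=\{a,b,c,d\}$, and let the rankings be
\[
\succeq_1:\ a,b,c,d;\qquad \succeq_2:\ a,d,b,c;\qquad \succeq_3:\ d,a,b,c.
\]
Take $\psi$ as in (c). Agent~1 receives $a$ when it is the only object. Nothing in $X$ could compensate her for losing it, so she receives it from every subset that contains it. Now keep $a$ available and look only at how the other objects are divided. This is a rule on $\{b,c,d\}$ that meets the hypotheses of (c) for the priority $(2,3,1)$. By the same reasoning it gives $d$ to agent~2, leaving a rule on $\{b,c\}$ for the priority $(3,1,2)$. That rule gives $b$ to agent~3, and the last rule gives $c$ to agent~1. Thus $\psi(X)=(\{a,c\},\{d\},\{b\})=\varphi^\pi(X)$.\hfill$\diamond$
\end{example}

\section{Unacceptable objects}\label{sec:unacc}

This section is not needed for Theorem~\ref{thm:main}. Let each $\succeq_i$ now be a linear order on $\mathbb{O}\cup\{\omega\}$, where $\omega$ stands for receiving nothing. The objects ranked above $\omega$ are \emph{acceptable} to $i$ and form the set $U_i$. To evaluate $S\PD{i}T$, we first intersect both bundles with $U_i$. With this convention, RP-$\pi$, EF1, and RM read as before.

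\subsection{Properties of Allocation Rules}

\emph{Individual rationality (IR)} requires $A_i\subseteq U_i$ for all $i$. Property NW$^*$ requires that each available object acceptable to someone be assigned. Properties wRP$^*$-$\pi$ and wEF1$^*$ are wRP-$\pi$ and wEF1 with $|A_i\cap U_i|$ and $|A_j\cap U_i|$ in place of $|A_i|$ and $|A_j|$. They again follow from RP-$\pi$ and EF1.

A \emph{truncation} of $\succeq_i$ at $x\in U_i$ is a preference whose acceptable objects are exactly those $y$ with $y\succeq_i x$, ranked as under $\succeq_i$.

\begin{property}
\emph{Truncation invariance (TI):} if an agent switches to a truncation of her preference under which every object in her bundle is acceptable, then her bundle does not change.
\end{property}

\subsection{Draft Rules}

The draft $\varphi^\pi$ runs as before, except that an agent passes when no remaining object is acceptable to her. We let the turns continue indefinitely; from some point on, all of them are passes.

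\begin{thm}[\citealp{CB26}, Theorem~4]\label{thm:unacc}
For every priority $\pi$, the draft rule $\varphi^\pi$ satisfies RP-$\pi$, EF1, NW$^*$, RM, IR, and TI. It is the only allocation rule that satisfies wRP$^*$-$\pi$, wEF1$^*$, NW$^*$, RM, IR, and TI.
\end{thm}

The rotation of \eqref{eq:chain} does not carry over directly, because deleting an object does not lower the count of an agent who finds it unacceptable. We therefore leave the picked objects in place, and test each pick in the problem where it is the only object whose owner is not yet known. These test problems, and the device of letting one agent accept every object, come from \citet{CB26}. Running the induction over all problems at once removes the need for their auxiliary lemma on RM and for their counterexample, which is chosen to be extremal in two parameters.

\section{Conclusion}\label{sec:conc}

A draft consists of one pick followed by another draft, for the rotated priority. Any rule that satisfies the axioms decomposes in the same way: the first pick is forced, and what remains satisfies the size condition, NW, and RM again. The characterization follows by applying this observation once per object.

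\appendix

\section{Proof Appendix}\label{sec:app}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:main}}]
We use induction on $|X|$, for all priorities at once. The case $X=\emptyset$ is trivial. Otherwise, name the agents so that $\pi=(1,\dots,n)$ and $\pi'=(2,\dots,n,1)$, and put
\[
a=\best_1(X),\qquad A=\varphi^\pi(X),\qquad B=\varphi^{\pi'}(X-a).
\]
By \eqref{eq:rec}, $A_1=B_1+a$ and $A_j=B_j$ for $j\ne1$. The induction hypothesis applies to $X-a$ and $\pi'$.

\medskip\noindent\textbf{(a)} The allocation $A$ inherits from $B$ both NW and all the required comparisons among agents $2,\dots,n$. Let $j\ne1$. Since $B$ satisfies RP-$\pi'$, we have $A_j\PD{j}B_1=A_1-a$, which is EF1 for $j$ toward~1. Since $B$ satisfies EF1, agent~1 has a witness that maps all but at most one object of $A_j$ into $B_1$. Sending the omitted object, if any, to $a$ gives $A_1\PD{1}A_j$. This is RP-$\pi$, and hence EF1, for 1 toward~$j$.

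\medskip\noindent\textbf{(b)} We may assume $Y\ne\emptyset$. Let $b=\best_1(Y)$. If $a\in Y$ then $b=a$, so in every case $Y-b\subseteq X-a$. By induction, $B_i\PD{i}\varphi^{\pi'}_i(Y-b)$ for all $i$. By \eqref{eq:rec}, this is the claim for $i\ne1$. For $i=1$, extend the witness by sending $b$ to $a$.

\medskip\noindent\textbf{(c)} By NW and \eqref{eq:chain}, $\psi_1(\{a\})=\{a\}$. A witness for agent~1 with values in $X$ can send $a$ only to itself. Hence RM gives $a\in\psi_1(Y+a)$ for every $Y\subseteq X-a$. Let $\psi'(Y)$ be the allocation $\psi(Y+a)$ with $a$ deleted from agent~1's bundle.

Then $\psi'$ is a rule on $X-a$ that satisfies NW. It satisfies RM: for $Z\subseteq Y\subseteq X-a$, a witness of $\psi_1(Y+a)\PD{1}\psi_1(Z+a)$ fixes $a$, so it restricts to a witness of $\psi'_1(Y)\PD{1}\psi'_1(Z)$, and the other agents' bundles are untouched. Finally, with $c_i=|\psi_i(Y+a)|$, condition \eqref{eq:chain} for $\psi$ gives
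\[
c_2\ge\dots\ge c_n\ge c_1-1\ge c_2-1,
\]
which is \eqref{eq:chain} for $\psi'(Y)$ and $\pi'$. By induction $\psi'(X-a)=B$, and so $\psi(X)=A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By (a) and (b), $\varphi^\pi$ has the four properties. Conversely, let $\varphi$ satisfy wRP-$\pi$, wEF1, NW, and RM. At any problem $(\succeq,X)$, part (c) applied to $\psi=\varphi(\succeq,\cdot)$ gives $\varphi(\succeq,X)=\varphi^\pi(\succeq,X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:unacc}}]
The draft clearly satisfies IR and NW$^*$.

\textbf{(RP-$\pi$ and EF1)} Suppose $j\neq i$ picks an object acceptable to $i$. It was available at $i$'s most recent turn, so $i$ then picked a better one. Distinct turns of $j$ correspond in this way to distinct turns of $i$. Only the first turn of $j$ can lack a preceding turn of $i$, and only if $j\mathrel{\pi}i$. This yields the required witnesses.

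\textbf{(RM)} Run the draft on $Y\subseteq X$ and on $X$ side by side. At each turn, an object picked from the larger pool either is absent from the smaller pool or is picked from it too. So the pools stay nested, and each pick from the smaller pool is matched, at the same turn, by a weakly better pick from the larger one.

\textbf{(TI)} A truncation that keeps an agent's picks acceptable changes none of her picks or passes, and so changes no turn of the draft.

\medskip
For uniqueness, let $\varphi$ satisfy wRP$^*$-$\pi$, wEF1$^*$, NW$^*$, RM, IR, and TI. We prove by strong induction on $k$ that
\begin{quote}
at every problem $(\succeq,X)$, if agent $i$ picks object $a$ at turn $k$ of the draft, then $a\in\varphi_i(\succeq,X)$.
\end{quote}
This suffices, since objects that are never picked are acceptable to nobody and, by IR, are left unassigned by $\varphi$.

Let $S$ be the set of objects picked in the first $k$ turns, and let $P\subseteq S$ be those picked by $i$. Since $a$ was available throughout these turns, $i$ has not passed, and $a$ is her worst object in $P$. Obtain $\succeq'$ from $\succeq$ by moving $\omega$ to the bottom of $i$'s ranking. The first $k$ turns are identical at $(\succeq,X)$, $(\succeq,S)$, and $(\succeq',S)$. By induction,
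\begin{equation}\label{eq:known}
\text{at all three problems, $\varphi$ gives each object of $S-a$ to the agent who picked it.}
\end{equation}

At $(\succeq',S)$, NW$^*$ and IR give $a$ to an agent $j$ who accepts it, and who therefore has not passed before turn $k$ either. Suppose $j\ne i$. By \eqref{eq:known}, $j$ then holds one more object than $i$ if $i\mathrel{\pi}j$, and two more if $j\mathrel{\pi}i$. As $i$ accepts every object at $\succeq'$, this contradicts wRP$^*$-$\pi$ or wEF1$^*$. Hence $\varphi_i(\succeq',S)=P$.

By \eqref{eq:known}, also $\varphi_i(\succeq,S)\subseteq P$. The preferences $\succeq_i$ and $\succeq'_i$ have a common truncation at $a$, under which all of $P$ is acceptable. Applying TI to each of them gives $\varphi_i(\succeq,S)=\varphi_i(\succeq',S)=P$.

Now RM provides a witness $\mu:P\to\varphi_i(\succeq,X)$. Agent $i$ prefers every object of $P$ to every object of $X\setminus S$, so $\mu(P)\subseteq\varphi_i(\succeq,X)\cap S$, and this set lies in $P$ by \eqref{eq:known}. Since $\mu$ is injective, $\mu(P)=P$. Therefore $a\in\varphi_i(\succeq,X)$.
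\end{proof}

\end{document}
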